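\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\ZZ{{\mathbb Z}}
\def\Sph{{\mathbf S}}
\def\D{{\mathcal D}}
\def\PML{{\mathcal{PML}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Branch sets of hyperbolic double branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, from genus three on, the Heegaard genus of a hyperbolic double
branched cover of the $3$-sphere gives no upper bound on the least bridge index
of its branch sets. We also show that every integer from one to nine is the
exact number of knots sharing some hyperbolic double branched cover.
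\end{abstract}

\section{Introduction}

An orientation-preserving involution of a closed $3$-manifold $M$ is called
\emph{hyperelliptic} if its space of orbits is $\Sph^3$. The image of its fixed
points is then a link whose double branched cover is $M$, and we call this link
a \emph{branch set} of $M$. Links are considered up to homeomorphisms of
$\Sph^3$ of either orientation. If $M$ is hyperbolic, the orbifold theorem
\cite{BLP} and Mostow rigidity put its branch sets in bijection with the
conjugacy classes of hyperelliptic involutions in $\Isom(M)$. We deal with two
problems about these links: how simple the simplest of them must be, and how
many of them there can be.

Birman and Hilden \cite{BH} and Viro \cite{Vi} proved that every orientable
manifold of Heegaard genus two has a branch set of bridge index three. In higher
genus there may be no branch set at all, but one can ask what remains of their
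theorem for the manifolds that have one.

\begin{definition}
Let $M$ be a double branched cover of $\Sph^3$. Its \emph{hyperelliptic genus}
is $h(M)=b-1$, where $b$ is the least bridge index of a branch set of $M$.
\end{definition}

This is the least genus of a $2$-symmetric Heegaard splitting in the sense of
\cite{BH}. It is at least the Heegaard genus $g(M)$, with equality if
$g(M)\le2$.

The bridge index of an individual branch set is not bounded in terms of $g(M)$.
In the standard examples, however, the manifold has a second branch set of small
bridge index. The double branched cover of a torus knot is also that of a
Montesinos knot with at most three bridges. Jang and Paoluzzi \cite{JP} showed
that the double branched cover of any tunnel number one knot, which has genus at
most three, has a branch set with at most four bridges. We prove that no such
compensation takes place in general.

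\begin{Theorem}\label{t:genus}
For all integers $g\ge3$ and $b$ there is a closed hyperbolic $3$-manifold of
Heegaard genus $g$ which has exactly one branch set, this being a knot of bridge
index greater than $b$. Thus $h$ is bounded on the hyperbolic double branched
covers of Heegaard genus $g\ge2$ if and only if $g=2$.
\end{Theorem}

We turn to the number of branch sets. Reni \cite{Re} proved that a hyperbolic
manifold is the double branched cover of at most nine knots, and the same bound
holds for links \cite{MR,MZ}. Families of two, three and four knots with a
common cover have been constructed explicitly (see \cite{RZ} and the recent
account \cite{Pa}). Mecchia and Zimmermann \cite{MZ} reached nine for knots in
homology spheres, and Kawauchi \cite{Ka} did so in $\Sph^3$ by means of his
theory of imitations. We know of no published examples with exactly five, six,
seven or eight knots. The next result shows that Reni's bound is the only
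restriction.

\begin{Theorem}\label{t:number}
For every $k\in\{1,\dots,9\}$ there are infinitely many closed hyperbolic
$3$-manifolds with exactly $k$ branch sets, all of them knots. There are also
infinitely many with exactly $k$ branch sets, all of them two-component links.
\end{Theorem}

The existence of nine knots is Kawauchi's theorem, of which we obtain a proof
that does not use imitations. Our arguments are existence proofs. They do not
provide the explicit examples whose absence is noted in \cite{Pa}, and they give
only lower bounds for $h(M)$. In particular they leave the following open.

\begin{question}
Is every pair of integers $3\le g\le h$ equal to $(g(M),h(M))$ for some
hyperbolic manifold $M$?
\end{question}

Both theorems are obtained by regluing a Heegaard splitting of $\Sph^3$ that is
invariant under a finite group. The regluing is invisible in certain quotients,
yet it makes the Hempel distance large and leaves no unwanted isometries. That a
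large distance controls the symmetries of a manifold is due to Namazi \cite{Na}
and Johnson \cite{Jo}, and it was used to tell covering involutions apart in
\cite{JP}. Its use to bound bridge indices from below appears in \cite{JT,To}.

Section~\ref{s:genus} describes the regluing, states its main property
(Proposition~\ref{p:generic}) and deduces Theorem~\ref{t:genus}.
Theorem~\ref{t:number} is proved in Section~\ref{s:number}, and
Proposition~\ref{p:generic} in Section~\ref{s:distance}.

\section{Proof of Theorem~\ref{t:genus}}\label{s:genus}

Let $G$ be a finite group of orientation-preserving diffeomorphisms of a closed
$3$-manifold $Y$, and let $Y=V\cup_\Sigma W$ be a Heegaard splitting both of
whose handlebodies are $G$-invariant. On the surface $S=\Sigma/G$ we mark the
images of the points with non-trivial stabiliser. We speak of a
\emph{$G$-splitting} if $S$ is a sphere with at least five marked points or a
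torus with at least three. The genus of $\Sigma$ is then at least two. The
mapping class group $\Mod(S)$ and the space $\PML(S)$ of projective measured
laminations are those of $S$ punctured at its marked points. Lifting identifies
$\PML(S)$ with the set of classes of $G$-invariant measured laminations on
$\Sigma$.

Let $\Lambda$ be the group of orientation-preserving homeomorphisms of $\Sigma$
that commute with $G$ and fix every point with non-trivial stabiliser, taken up
to equivariant isotopy. It maps to $\Mod(\Sigma)$ and to $\Mod(S)$. The second
map has finite kernel, because isotopies lift. Its image has finite index,
because the fundamental group of the punctured surface has finitely many
homomorphisms to $G$ and there are finitely many points to be fixed. We say that
a subgroup of $\Lambda$ is \emph{wide} if it is infinite and its normaliser has
finite index.

For $\gamma\in\Lambda$ choose a smooth representative, and let $M_\gamma$ be
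obtained by gluing $x\in\partial W$ to $\gamma(x)\in\partial V$. The group $G$
acts on $M_\gamma$. The fixed-point set of a non-trivial element of $G$ is
homeomorphic to the one it has in $Y$, since it consists of the same pieces
joined in the same way. Write $\D(V)$ and $\D(W)$ for the sets of meridians of
the two handlebodies. The \emph{Hempel distance} $d(\gamma)$ of the new
splitting is the distance between $\D(V)$ and $\gamma\D(W)$ in the curve graph
of $\Sigma$.

\begin{Proposition}\label{p:generic}
Consider a $G$-splitting, a wide subgroup $N$ of $\Lambda$ and an element
$\psi\in\Lambda$. There are elements $\gamma\in N\psi$ with $d(\gamma)$
arbitrarily large such that:
\begin{enumerate}
\item $M_\gamma$ has a hyperbolic metric whose full isometry group is $G$;
\item up to isotopy, $\Sigma$ is the only Heegaard surface of minimal genus in
$M_\gamma$.
\end{enumerate}
\end{Proposition}

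By the second assertion, $d(\gamma)$ is an invariant of these manifolds, so
infinitely many of them are distinct.

We now prove Theorem~\ref{t:genus}. Let $G$ be generated by a half-turn of
$\Sph^3$. The image of its axis is a trivial knot in $\Sph^3/G=\Sph^3$. Put this
knot in $(g-1)$-bridge position with respect to a Heegaard torus $S$. The two
solid tori lift to handlebodies of genus $g$, and $S$ carries $2g-2\ge4$ marked
points, so we have a $G$-splitting of $\Sph^3$.

Let $N$ consist of the elements of $\Lambda$ whose projection to $S$ is isotopic
to the identity once the marked points are forgotten. This subgroup is normal.
It is infinite, since it contains a lift of a power of the Dehn twist about a
curve enclosing two marked points. Take $\gamma\in N$ as in
Proposition~\ref{p:generic}, with $d(\gamma)>2b$. Then $M_\gamma$ is hyperbolic
of Heegaard genus $g$, and $M_\gamma/G=\Sph^3$ by the definition of $N$. As
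$\Isom(M_\gamma)=G$, there is exactly one branch set $K$. It is a knot, and $S$
is a bridge surface for it. Since $M_\gamma$ is hyperbolic, $K$ is neither
trivial nor a $2$-bridge knot.

Let $d(K,S)$ be the bridge distance of $S$. This is the distance, in the curve
graph of $S\setminus K$, between the curves bounding discs disjoint from $K$ on
one side and those doing so on the other. An essential curve of $S\setminus K$
has infinite order in the orbifold fundamental group of $S$, so each of its
lifts is essential in $\Sigma$. Disjoint curves have disjoint lifts, and discs
lift to discs. Lifting a path one vertex at a time therefore gives
$d(K,S)\ge d(\gamma)$.

Tomova's theorem \cite{To} says that, for such a knot, any bridge surface $P$
either satisfies $d(K,S)\le 2-\chi(P\setminus K)$ or is obtained from $S$, up to
isotopy, by stabilisations, perturbations and meridional stabilisations. None of
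these operations lowers the genus. So if $P$ is a sphere realising the bridge
index $b(K)$, then
$$2b<d(\gamma)\le d(K,S)\le 2-\chi(P\setminus K)=2b(K).$$
This proves the theorem. \qed

\begin{remark}
The hypothesis $g\ge3$ enters through the number of marked points. For $g=2$ the
surface $S$ is a torus with two marked points. Every conformal structure on it
has an involution exchanging these points, and Lemma~\ref{l:special} below
fails.
\end{remark}

\section{Manifolds with a prescribed number of branch sets}\label{s:number}

Here we prove Theorem~\ref{t:number}. We need two standard properties of wide
subgroups. The second is a variant of an observation of Long \cite{Lo}.

\begin{Lemma}\label{l:wide}
Let $N$ and $N'$ be wide subgroups of $\Lambda$.
\begin{enumerate}
\item The pairs of attracting and repelling laminations of the pseudo-Anosov
elements of $N$ are dense in $\PML(S)\times\PML(S)$. In particular all
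$N$-orbits in $\PML(S)$ are dense.
\item The commutator subgroup $[N,N']$ is wide.
\end{enumerate}
\end{Lemma}

\begin{proof}
The image of $N$ in $\Mod(S)$ is infinite and is normalised by a subgroup
$\Gamma$ of finite index. By \cite{Iv}, it contains a pseudo-Anosov element or
has a non-empty canonical reduction system. Such a system would be
$\Gamma$-invariant, which is impossible. Since $\Gamma$ acts minimally on
$\PML(S)$, the attracting laminations of the $\Gamma$-conjugates of one
pseudo-Anosov element are dense. So the image of $N$ is non-elementary and its
limit set is $\PML(S)$. The first assertion follows by north--south dynamics
(see \cite{MP}).

In particular there are pseudo-Anosov elements $u\in N$ and $v\in N'$ with no
invariant lamination in common. High powers of them generate a free group of
rank two, so $[N,N']$ is infinite. It is normalised by the intersection of the
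two normalisers.
\end{proof}

\subsection{Nine half-turns}

Regard $\Sph^3$ as the unit quaternions, and let $G$ be the group of order $32$
formed by the maps
$$x\mapsto pxq^{-1},\qquad
p,q\in\{\pm1,\pm{\mathbf i},\pm{\mathbf j},\pm{\mathbf k}\}.$$
Groups of this kind account for the number nine in \cite{Re,MZ}. Let $I$ be the
set of the nine pairs $e=(p,q)$ with
$p,q\in\{{\mathbf i},{\mathbf j},{\mathbf k}\}$, and let $r_e$ be the
corresponding map. The following facts are checked directly.
\begin{itemize}
\item The maps $r_e$ and $-r_e$ are the half-turns about two orthogonal great
circles. They form a conjugacy class of $G$: conjugation by $r_f$ exchanges them
when $e$ and $f$ agree in exactly one entry.
\item The remaining non-trivial elements are $-1$ and twelve elements of order
four. They act freely.
\item The subgroup $U_e=\{\pm1,\pm r_e\}$ is normal, and both
$\Sph^3/\langle r_e\rangle$ and $\Sph^3/U_e$ are $3$-spheres.
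\end{itemize}

As $G$ is generated by elements with fixed points, $\Sph^3/G$ is simply
connected, hence a $3$-sphere. It contains a trivalent singular graph. Isotope
this graph so that its vertices are local maxima of the standard height function
and all its maxima lie above all its minima. Let $S$ be a level sphere
separating the maxima from the minima. After adding zigzags we may assume that
$S$ meets every edge at least twice.

Discs disjoint from the graph cut each side of $S$ into balls, each containing
one unknotted arc or one cone on three points. These balls lift to balls, so the
preimage of each side is a disjoint union of handlebodies. Since $\Sph^3$ is
connected, there is just one on each side. We obtain a $G$-splitting
$\Sph^3=V\cup_\Sigma W$. A marked point of $S$ has \emph{type} $e$ if its
preimages are fixed by $r_e$ or $-r_e$. There are at least two marked points of
each type.

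An element of $\Lambda$ induces mapping classes of the closed, unmarked surfaces
$\Sigma/\langle r_e\rangle$ and $\Sigma/U_e$. Let $N_e$ be the normal subgroup
of $\Lambda$ on which both are trivial. The manifolds
$M_\gamma/\langle r_e\rangle$ and $M_\gamma/U_e$ depend only on the class of
$\gamma$ modulo $N_e$. In particular both are $3$-spheres when $\gamma\in N_e$.

The next lemma is an instance of the failure of the Birman--Hilden property for
irregular branched covers, a phenomenon noticed in \cite{BE}.

\begin{Lemma}\label{l:twist}
For each $e\in I$ there is a disc $\Delta_e\subset S$ containing exactly two
marked points, both of type $e$, such that the square of the Dehn twist about
$\partial\Delta_e$ lifts to an element of $N_e$.
\end{Lemma}

\begin{proof}
Join two marked points of type $e$ by an arc avoiding the other marked points.
Based along this arc, the monodromies about its two ends belong to
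$\{\pm r_e\}$. If they are equal, push the arc across one marked point of a type
$f$ with $r_fr_er_f^{-1}=-r_e$. This conjugates one of the two monodromies by
$\pm r_f$. We may thus assume that they are $r_e$ and $-r_e$. Let $\Delta_e$ be
a regular neighbourhood of the arc.

The monodromy group of $\Delta_e$ is $U_e$, and the monodromy of its boundary is
$-1$. Each component of the preimage of $\Delta_e$ is therefore an annulus, and
each of its boundary circles covers $\partial\Delta_e$ twice. Because $U_e$ is
normal, it is the stabiliser of every one of these annuli. The involution $r_e$
has two fixed points on each of them. So their images in
$\Sigma/\langle r_e\rangle$ are discs, as are their images in $\Sigma/U_e$.

Take the square of the twist with support in a collar of $\partial\Delta_e$
inside $\Delta_e$. It lifts to the product of the twists about all the boundary
circles of the annuli, and this product belongs to $\Lambda$. On each of the two
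quotient surfaces it induces a homeomorphism supported in disjoint discs, which
is isotopic to the identity.
\end{proof}

Each $N_e$ is thus wide. The normal subgroup $N=\bigcap_{e\in I}N_e$ contains an
iterated commutator of the nine groups $N_e$, so it is wide by
Lemma~\ref{l:wide}.

\subsection{Independence of the nine quotients}

\begin{Lemma}\label{l:independent}
For each $f\in I$ there is $\psi_f\in\bigcap_{e\ne f}N_e$ such that neither
$M_{\psi_f}/U_f$ nor $M_{\psi_f}/\langle r_f\rangle$ is a $3$-sphere.
\end{Lemma}

\begin{proof}
The decomposition into balls used above shows that $V/U_f$ and $W/U_f$ are
handlebodies. They form a $(G/U_f)$-splitting of $\Sph^3/U_f$. Its quotient
surface $S_f$ is $S$ with the points of type $f$ unmarked, so it has at least
sixteen marked points. Let $\Lambda_f$ be the group attached to this splitting.
The natural map $\Lambda\to\Lambda_f$ has image of finite index, since this is
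true of $\Lambda\to\Mod(S_f)$ and the kernel of $\Lambda_f\to\Mod(S_f)$ is
finite.

For $e\ne f$ the curve $\partial\Delta_e$ is still essential in $S_f$. By
Lemma~\ref{l:twist} the image of $N_e$ in $\Lambda_f$ is infinite. It is
normalised by the image of $\Lambda$, hence it is wide. Let $C$ be an iterated
commutator of the eight groups $N_e$ with $e\ne f$. Then $C$ lies in their
intersection, and its image in $\Lambda_f$ is wide by Lemma~\ref{l:wide}.

Apply Proposition~\ref{p:generic} to this image. It gives $\psi_f\in C$ such
that $M_{\psi_f}/U_f$ is a hyperbolic manifold. The projection from
$M_{\psi_f}/\langle r_f\rangle$ to this aspherical manifold has degree two, so
its source is not a $3$-sphere either.
\end{proof}

\subsection{Knots}

Choose $J\subset I$ with $k$ elements, and let $\psi$ be the product, in any
order, of the elements $\psi_f$ with $f\notin J$. Let $M=M_\gamma$, with
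$\gamma\in N\psi$, be one of the infinitely many manifolds given by
Proposition~\ref{p:generic}.

If $e\in J$ then $\gamma\in N_e$, so $M/\langle r_e\rangle$ and $M/U_e$ are
$3$-spheres. If $f\notin J$ then $\gamma$ and $\psi_f$ agree modulo $N_f$, so
neither $M/\langle r_f\rangle$ nor $M/U_f$ is a $3$-sphere. Apart from the
$\pm r_e$, the only involution in $\Isom(M)=G$ is $-1$, which acts freely and is
not hyperelliptic. There are thus exactly $k$ conjugacy classes of hyperelliptic
involutions. Each of these involutions fixes a single circle, as it does in
$\Sph^3$. Hence $M$ has exactly $k$ branch sets, and they are knots.

\subsection{Two-component links}

Let $M'=M/\{\pm1\}$. Being the double branched cover of a knot, $M$ is a
$\ZZ/2\ZZ$-homology sphere. Every homomorphism $\pi_1(M')\to\ZZ/2\ZZ$ therefore
vanishes on $\pi_1(M)$, and $M$ is the only connected double cover of $M'$. It
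follows that $M'$ determines $M$ and that all isometries of $M'$ lift, so
$\Isom(M')=G/\{\pm1\}\cong(\ZZ/2\ZZ)^4$.

Six of the fifteen involutions of this abelian group come from elements of order
four and act freely. The other nine are the images of the $r_e$. The image of
$r_e$ has quotient $M/U_e$, so it is hyperelliptic exactly when $e\in J$. It
fixes two circles, namely the images of the axes of $r_e$ and $-r_e$. So $M'$
has exactly $k$ branch sets, each with two components. This completes the proof
of Theorem~\ref{t:number}. \qed

\section{Equivariant Heegaard splittings of large distance}\label{s:distance}

It remains to prove Proposition~\ref{p:generic}. We raise the distance by
iterating a pseudo-Anosov map, following Kobayashi \cite{Ko}, Hempel \cite{He},
and Abrams and Schleimer \cite{AS}. Two points need care because the map has to
commute with $G$: its laminations must not be limits of meridians, and they must
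have no symmetries beyond those in $G$.

\subsection{An invariant lamination which is not a limit of meridians}

\begin{Lemma}\label{l:lamination}
For a $G$-splitting, some non-empty open subset of $\PML(S)$ is disjoint from
the closure of $\D(V)$ in $\PML(\Sigma)$. The same holds for $W$.
\end{Lemma}

\begin{proof}
It is enough to find one $G$-invariant measured lamination outside the closure.
By the equivariant loop theorem \cite{MY}, a $G$-invariant family of disjoint
meridian discs cuts $V$ into balls. Give $\Sigma$ a $G$-invariant hyperbolic
metric and replace the boundaries of these discs by geodesics, discarding
repetitions. The complement of thin invariant collars of these geodesics
consists of planar pieces, each with at least three boundary circles.

Let $R$ be a piece. Collapsing its boundary circles to points gives a sphere
with a finite set $X$ of distinguished points. We may assume that the stabiliser
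of $R$ acts on this sphere by rotations. Regard it as the sphere at infinity of
hyperbolic $3$-space, and take the $1$-skeleton of the convex hull of $X$.
Weight each edge by its exterior dihedral angle, which is $\pi$ if the hull is a
polygon. We draw this weighted graph invariantly on the sphere. It has no loops,
it stays connected when any one vertex is deleted, and the weights at each
vertex add up to $2\pi$. Make this choice for one piece in each $G$-orbit and
transport it to the others.

Thicken each edge to a foliated band whose width is its weight. Foliate each
collar, invariantly, by transverse segments of total measure $2\pi$. The
stabiliser of a boundary circle of a collar is cyclic and acts freely on it, so
the bands and the segments can be matched equivariantly. Straightening the
leaves gives a $G$-invariant measured lamination $\mu$ which crosses every piece
along all the edges of its graph.

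Suppose that a sequence of meridians converges projectively to $\mu$. Every
Hausdorff limit of a subsequence contains the support of $\mu$. So some meridian
$m$ of the sequence has, for every edge of every graph, a subarc in the
corresponding piece joining the same two boundary circles. On the other hand, an
outermost arc argument on a disc bounded by $m$ produces a \emph{wave}: a subarc
of $m$ which is essential in some piece $R$ and has both ends on one boundary
circle $c$. The wave separates the other boundary circles of $R$ into two
non-empty sets. As the graph of $R$ stays connected when the vertex $c$ is
deleted, one of its edges joins these sets. The corresponding subarc of $m$
crosses the wave, which is impossible since $m$ is simple.
\end{proof}

\subsection{A pseudo-Anosov map with no extra symmetry}

The curve graph of $\Sigma$ is Gromov hyperbolic, and the loxodromic elements of
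$\Mod(\Sigma)$ are the pseudo-Anosov ones \cite{MM}. The extended mapping class
group $\Mod^\pm(\Sigma)$ acts acylindrically on this graph \cite{Bo}. For a
pseudo-Anosov element $\varphi$ with laminations $\lambda^\pm$, let $E(\varphi)$
be the stabiliser of $\{\lambda^+,\lambda^-\}$ in $\Mod^\pm(\Sigma)$. It is the
maximal virtually cyclic subgroup containing $\varphi$.

We use the following result of Antol\'{\i}n, Minasyan and Sisto
\cite[Section 5]{AMS}, stated for our situation. A subgroup $H$ of
$\Mod(\Sigma)$ which contains a pseudo-Anosov element and is not virtually
cyclic normalises a unique maximal finite subgroup $F$ of $\Mod^\pm(\Sigma)$.
Moreover $H$ contains a pseudo-Anosov element $\varphi$ with
$E(\varphi)=\langle\varphi\rangle\times F$.

\begin{Lemma}\label{l:special}
Every wide subgroup $N$ contains an element $\varphi$, pseudo-Anosov on
$\Sigma$, such that $E(\varphi)=\langle\varphi\rangle\times G$.
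\end{Lemma}

\begin{proof}
All preimages of marked points are ramified, so an element of $\Lambda$ is
pseudo-Anosov on $S$ if and only if it is so on $\Sigma$. By Lemma~\ref{l:wide},
the result just quoted applies to the image $H$ of $N$ in $\Mod(\Sigma)$. The
group $F$ contains $G$, and we have to show that they are equal.

Each pseudo-Anosov element of $H$ has a power that centralises $F$. Hence $F$
preserves its oriented Teichm\"uller axis and, being finite, fixes this axis
pointwise. These axes lie in the fixed-point set of $G$, which is the
Teichm\"uller space ${\mathcal T}(S)$. Their union is dense in ${\mathcal T}(S)$
by Lemma~\ref{l:wide}, since a Teichm\"uller geodesic depends continuously on
its pair of laminations. So $F$ acts trivially on ${\mathcal T}(S)$.

An orientation-reversing class acts antiholomorphically and cannot fix a complex
submanifold of positive dimension pointwise. Thus $F$ preserves the orientation,
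and $\Sigma/G\to\Sigma/F$ is a cover of orientable hyperbolic orbifolds whose
Teichm\"uller spaces have the same dimension. By Singerman's classification
\cite{Si}, such a cover can be non-trivial only if $\Sigma/G$ is a sphere with
at most four cone points, a torus with at most two, or a genus two surface with
none. The definition of a $G$-splitting excludes these cases, so $F=G$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:generic}}

Take $\varphi\in N$ as in Lemma~\ref{l:special}, with attracting and repelling
laminations $\lambda^+,\lambda^-\in\PML(S)$. By Lemma~\ref{l:lamination} and the
density of $N$-orbits, there are $\theta_1,\theta_2\in N$ such that $\lambda^+$
is not in the closure of $A=\theta_1\D(V)$ and $\lambda^-$ is not in the closure
of $B=\theta_2\psi\D(W)$. Put
$$\gamma_n=\theta_1^{-1}\varphi^n\theta_2\psi\in N\psi .$$
The element $\theta_1$ commutes with $G$, and it carries the two sets of
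meridians of the splitting of $M_{\gamma_n}$ to $A$ and $\varphi^nB$. Fix a
vertex $x$ of the curve graph. The constants below do not depend on $n$.

\medskip\noindent\emph{The distance tends to infinity.}
By Klarreich's theorem \cite{Kl} and unique ergodicity, curves that converge to
$\lambda^\pm$ in the Gromov boundary of the curve graph also converge to
$\lambda^\pm$ in $\PML(\Sigma)$. Hence the Gromov products $(a\,|\,\varphi^nx)_x$
and $(b\,|\,\varphi^{-n}x)_x$ are bounded for $a\in A$, $b\in B$ and $n\ge0$.
These are the Gromov products at the two corners of the broken geodesic through
$a$, $x$, $\varphi^nx$ and $\varphi^nb$. Its middle segment is long when $n$ is
large, so hyperbolicity gives a constant $C$ with
$$d(a,\varphi^nb)\ \ge\ d(a,x)+d(x,\varphi^nx)+d(x,b)-C .$$
It follows that $d(\gamma_n)=d(A,\varphi^nB)$ tends to infinity. Comparing with
one fixed pair in $A\times B$ shows also that, whenever $(a,\varphi^nb)$
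realises this distance, $a$ and $b$ lie within a bounded distance of $x$.

\medskip\noindent\emph{For large $n$, every $u\in\Mod^\pm(\Sigma)$ preserving
the unordered pair $\{A,\varphi^nB\}$ lies in $G$.}
Such an element permutes the pairs of curves that realise the distance. Up to a
bounded error, it therefore either fixes $x$ and $\varphi^nx$ or exchanges them.
For $\varepsilon=\pm1$ set
$$P_n^\varepsilon=\{v\in\Mod^\pm(\Sigma)\ :\
d(v\varphi^{\varepsilon j}x,\varphi^jx)\le L\ \text{ for }0\le j\le n\}.$$
By the stability of quasi-geodesics, the constant $L$ can be chosen so that
$u\in P_n^{+1}$ if $uA=A$, and $u\varphi^n\in P_n^{-1}$ otherwise.

If $v,v'\in P_n^\varepsilon$, then $v'v^{-1}$ moves $x$ and $\varphi^nx$ by at
most $2L$. By acylindricity, $P_n^\varepsilon$ is finite for large $n$. These
sets decrease with $n$, so from some point on they are equal to their
intersection. An element of that intersection sends $\lambda^+$ to itself if
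$\varepsilon=1$, and $\lambda^-$ to $\lambda^+$ if $\varepsilon=-1$. Two
pseudo-Anosov elements with one lamination in common share both, so this element
lies in $E(\varphi)=\langle\varphi\rangle\times G$. No element of this group
exchanges $\lambda^+$ and $\lambda^-$.

For large $n$ we conclude that $P_n^{-1}$ is empty, that $uA=A$, and that
$u=\varphi^jt$ for some $j\in\ZZ$ and $t\in G$. If $j\ne0$, the
$\langle u\rangle$-orbit of a curve of $A$ accumulates on $\lambda^+$, contrary
to the choice of $\theta_1$. So $u\in G$.

\medskip\noindent\emph{Conclusion.}
Let $g$ be the genus of $\Sigma$. Take $n$ so large that the previous step
applies and $d(\gamma_n)>2g$, and put $M=M_{\gamma_n}$. A manifold with a
splitting of distance at least three is hyperbolic, by \cite{He} and
geometrisation. By the orbifold theorem \cite{BLP} we may choose the hyperbolic
metric to be $G$-invariant.

Scharlemann and Tomova \cite{ST} proved that a Heegaard surface of genus $g'$
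with $2g'<d(\gamma_n)$ is isotopic to $\Sigma$ or to a stabilisation of it. This
gives the second assertion of the proposition. It also shows that any isometry
$s$ of $M$ is isotopic to a diffeomorphism preserving $\Sigma$. The restriction
of this diffeomorphism to $\Sigma$ preserves the unordered pair of sets of
meridians, so by the previous step it is isotopic to some $t\in G$. Since
$\pi_1(\Sigma)$ maps onto $\pi_1(M)$, the isometries $s$ and $t$ induce the same
outer automorphism of $\pi_1(M)$, and hence are equal. Thus $\Isom(M)=G$. \qed

\begin{thebibliography}{AMS}

\bibitem[AS]{AS} A. Abrams and S. Schleimer, \emph{Distances of Heegaard
splittings}, Geom. Topol. 9 (2005).

\bibitem[AMS]{AMS} Y. Antol\'{\i}n, A. Minasyan and A. Sisto,
\emph{Commensurating endomorphisms of acylindrically hyperbolic groups and
applications}, Groups Geom. Dyn. 10 (2016).

\bibitem[BE]{BE} I. Berstein and A. Edmonds, \emph{On the construction of
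branched coverings of low-dimensional manifolds}, Trans. Amer. Math. Soc. 247
(1979).

\bibitem[BH]{BH} J. Birman and H. Hilden, \emph{Heegaard splittings of branched
coverings of $S^3$}, Trans. Amer. Math. Soc. 213 (1975).

\bibitem[BLP]{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of
$3$-dimensional orbifolds}, Ann. of Math. 162 (2005).

\bibitem[Bo]{Bo} B. Bowditch, \emph{Tight geodesics in the curve complex},
Invent. Math. 171 (2008).

\bibitem[He]{He} J. Hempel, \emph{$3$-manifolds as viewed from the curve
complex}, Topology 40 (2001).

\bibitem[Iv]{Iv} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups},
Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[JP]{JP} Y. Jang and L. Paoluzzi, \emph{Double branched covers of tunnel
number one knots}, Geom. Dedicata 211 (2021).

\bibitem[Jo]{Jo} J. Johnson, \emph{Mapping class groups of medium distance
Heegaard splittings}, Proc. Amer. Math. Soc. 138 (2010).

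\bibitem[JT]{JT} J. Johnson and A. Thompson, \emph{On tunnel number one knots
that are not $(1,n)$}, J. Knot Theory Ramifications 20 (2011).

\bibitem[Ka]{Ka} A. Kawauchi, \emph{Topological imitations and
Reni--Mecchia--Zimmermann's conjecture}, Kyungpook Math. J. 46 (2006).

\bibitem[Kl]{Kl} E. Klarreich, \emph{The boundary at infinity of the curve
complex and the relative Teichm\"uller space}, Groups Geom. Dyn. 16 (2022).

\bibitem[Ko]{Ko} T. Kobayashi, \emph{Heights of simple loops and pseudo-Anosov
homeomorphisms}, in: Braids, Contemp. Math. 78, Amer. Math. Soc., 1988.

\bibitem[Lo]{Lo} D. Long, \emph{A note on the normal subgroups of mapping class
groups}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves
I: hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MP]{MP} J. McCarthy and A. Papadopoulos, \emph{Dynamics on Thurston's
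sphere of projective measured foliations}, Comment. Math. Helv. 64 (1989).

\bibitem[MR]{MR} M. Mecchia and M. Reni, \emph{Hyperbolic $2$-fold branched
coverings of links and their quotients}, Pacific J. Math. 202 (2002).

\bibitem[MZ]{MZ} M. Mecchia and B. Zimmermann, \emph{The number of knots and
links with the same $2$-fold branched covering}, Q. J. Math. 55 (2004).

\bibitem[MY]{MY} W. Meeks and S.-T. Yau, \emph{The equivariant Dehn's lemma and
loop theorem}, Comment. Math. Helv. 56 (1981).

\bibitem[Na]{Na} H. Namazi, \emph{Big Heegaard distance implies finite mapping
class group}, Topology Appl. 154 (2007).

\bibitem[Pa]{Pa} L. Paoluzzi, \emph{Characterising knots by their branched
coverings}, arXiv:2601.02148.

\bibitem[Re]{Re} M. Reni, \emph{On $\pi$-hyperbolic knots with the same $2$-fold
branched coverings}, Math. Ann. 316 (2000).

\bibitem[RZ]{RZ} M. Reni and B. Zimmermann, \emph{Isometry groups of hyperbolic
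$3$-manifolds which are cyclic branched coverings}, Geom. Dedicata 74 (1999).

\bibitem[ST]{ST} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus
bounds distance}, Geom. Topol. 10 (2006).

\bibitem[Si]{Si} D. Singerman, \emph{Finitely maximal Fuchsian groups},
J. London Math. Soc. (2) 6 (1972).

\bibitem[To]{To} M. Tomova, \emph{Multiple bridge surfaces restrict knot
distance}, Algebr. Geom. Topol. 7 (2007).

\bibitem[Vi]{Vi} O. Viro, \emph{Links, two-sheeted branched coverings and
braids}, Mat. Sb. 87 (1972).

\end{thebibliography}

\end{document}
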